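# Two Short Proofs for the Work-sensitive Dynamic Complexity of Regular Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much machinery does it take to maintain a regular language in constant parallel time with little work? Schmidt, Schwentick, Tantau, Vortmeier and Zeume showed that range queries can be maintained in DynFO with work $O(n^\epsilon)$ for every regular language and with work $O(\log n)$ for every star-free language. We give short, self-contained proofs of both bounds. The first uses exhaustive search along two paths of a tree of constant degree. The second is an induction on automata with a trivial base case and a single step, and needs no decomposition theory of monoids.

## 1 Introduction

What has to be stored about a changing word so that one can test, in constant parallel time, whether a given factor belongs to a fixed regular language?

In the dynamic complexity framework of Patnaik and Immerman [9], constant parallel time corresponds to first-order updates, and regular languages have long been known to admit such updates [6, 9]. Schmidt et al. [10] asked for the *work* of these updates, that is, the total number of operations of all processors. Their leading result has two parts [10, Theorems 5.1 and 5.3]: work $O(n^\epsilon)$ suffices for every regular language and every $\epsilon>0$, and work $O(\log n)$ suffices for every star-free language. Both bounds hold for changes and for range queries. This result is our subject. We do not treat the separate results of [10] on context-free languages.

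The proof of the first bound in [10] stores products for a hierarchy of special intervals. It needs a formula that splits every range into such intervals and an update that proceeds level by level.

**Goal 1.1.** *Obtain the $O(n^\epsilon)$ bound from an ordinary tree with one product per node.*

The proof of the second bound follows Frandsen, Miltersen and Skyum [5]. It rests on a lemma from Krohn–Rhodes theory that distinguishes four kinds of group-free monoids. Three kinds need their own algorithm, and the last of these has five update cases.

**Goal 1.2.** *Obtain the $O(\log n)$ bound directly from the automaton.*

We reach both goals in Section 5. For the first, we observe that a tree of large constant degree is so shallow that all labellings of two paths can be tried. This one search handles both changes and queries. For the second, we cut the word at the occurrences of one letter. Inside the pieces there are fewer letters, and between the pieces there are fewer states. The cuts are located by a neighbour search, for which Section 4 gives a program that rewrites at most three tree nodes per change.

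*Related work.* Guessing the labels on a tree path goes back to Patnaik and Immerman [9]. The work of their program is a polynomial whose exponent depends on the automaton (see the discussion in [11]). We only add that raising the degree makes this exponent arbitrarily small, also for range queries.

The induction on states and letters is the one by which Wilke [14] translates counter-free automata into temporal logic. Local divisors [8] are its algebraic relative. Our contribution is to run it as a dynamic data structure. Storing the product of a block at its end, and finding block ends by neighbour search, is an idea from [5]. Section 4 borrows its storage rule from interval trees [3].

Later work extends the hierarchy of [10] to trees [11] and treats changes of polylogarithmically many positions [13]. Amarilli, Jachiet and Paperman [1] avoid Krohn–Rhodes theory in the sequential setting, for a larger class of monoids, by a more involved induction on $\mathcal J$-classes. Barloy et al. [2] use Green's relations to restrict the update formulas rather than the work.

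## 2 Preliminaries

Let $[n]=\{0,\dots,n-1\}$. For a fixed language $L\subseteq\Sigma^*$, the problem from [10] is the following.

> **Problem:** RangeMember$(L)$
> **Input:** A sequence $w_0\dots w_{n-1}$, each entry a letter of $\Sigma$ or empty; initially all entries are empty
> **Changes:** $\mathrm{set}_\sigma(p)$ puts $\sigma$ at the empty position $p$; $\mathrm{reset}(p)$ empties position $p$
> **Queries:** $\mathrm{range}(\ell,r)$: is $w_\ell\cdots w_r\in L$?

Membership of the whole word is the query $\mathrm{range}(0,n-1)$. A language is *star-free* if it is built from $\emptyset$, the empty word and single letters by union, complement and concatenation.

Maps on a finite set $Q$ are composed from left to right, and $1$ denotes the identity. For a set $A$ of such maps, $\langle A\rangle$ is the set of all their products, including $1$. For a sequence $w$ of maps we put $w[\ell,r]=w_\ell\cdots w_r$, which is $1$ if $\ell>r$.

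> **Problem:** RangeEval$(A)$
> **Input:** A sequence $w_0\dots w_{n-1}$ over $A\cup\{1\}$; initially all entries are $1$
> **Changes:** $\mathrm{set}_a(p)$ replaces $w_p$ by $a\in A\cup\{1\}$
> **Queries:** $\mathrm{range}(\ell,r)$ returns $w[\ell,r]$

Suppose $A$ consists of the maps that the letters induce on the states of the minimal deterministic automaton for $L$. Then a program for RangeEval$(A)$ solves RangeMember$(L)$ with the same work. Empty positions carry $1$, and a factor is in $L$ exactly if its product sends the initial state to a final state.

## 3 Dynamic Programs and Their Work

We use the model of [10, Section 3]. A dynamic program stores auxiliary relations and functions over $[n]$. They are initialised, at no charge, by first-order formulas with $\le,+,\times$. Each of our operations is a fixed finite sequence of instructions of three kinds:

- Lookups, assignments, arithmetic and case distinctions, with work $O(1)$.
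- Parallel loops, **exists** tests and **getUnique** searches over $g(n)$ values, with $g(n)$ times the work of their body. Here $g$ is first-order definable, and **getUnique** returns the only value that satisfies a given condition.
- Calls to a fixed number of supplementary instances of other programs, with the work of the called operation.

Each instruction is first-order definable, and first-order definitions compose, so these are DynFO-programs. They run in constant time and with the stated work on a CRCW PRAM with common writes. In an **exists** test all successful processors set the same flag, and in a **getUnique** search only one processor writes.

As usual, tuples over $[n]$ represent polynomially bounded numbers, and maps on a fixed set $Q$ are data of constant size. The bits of a number are first-order definable from $+$ and $\times$ [7, Section 1.2]. Hence shifts, bit fields and the highest bit in which two numbers differ can be tabulated at initialisation.

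Our trees are complete and ordered, and their degree $b$ is a power of two. The ancestor of the $i$-th leaf at height $k$ is represented by $(k,\lfloor i/b^k\rfloor)$. By the previous paragraph, children, ancestors, the leaf interval below a node and lowest common ancestors (lca) of leaves are available with work $O(1)$.

## 4 A Simple Program for Neighbour Search

For $K\subseteq[n]$ let $K^+=K\cup\{-1,n\}$. The two sentinels replace the undefined answers used in [10].

> **Problem:** NextInK
> **Input:** A set $K\subseteq[n]$, initially empty
> **Changes:** $\mathrm{ins}(p)$ and $\mathrm{del}(p)$ insert and delete $p$
> **Queries:** $\mathrm{pred}(p)=\max\{i\in K^+\mid i<p\}$ for $0\le p\le n$; $\mathrm{succ}(p)=\min\{j\in K^+\mid j>p\}$ for $-1\le p<n$

**Lemma 4.1.** *NextInK has a DynFO-program with work $O(\log n)$ per operation.*

*Proof.* Take a binary tree of height $h=O(\log n)$ whose first leaves are named $-1,0,\dots,n$. A *gap* is a pair $(i,j)$ of consecutive elements of $K^+$. The program stores each gap $(i,j)$ at the node $\mathrm{lca}(i,j)$, and nothing else. No node receives two gaps, since $i$ must be the last element of $K^+$ below its left child and $j$ the first one below its right child. Initially the only gap is $(-1,n)$.

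For $-1\le p<n$, exactly one gap satisfies $i\le p<j$. It is stored at an ancestor of $p$, because the leaves below $\mathrm{lca}(i,j)$ form an interval containing $i$ and $j$. One **getUnique** over the $h$ ancestors of $p$ therefore finds it. This yields $\mathrm{succ}(p)=j$ and $\mathrm{pred}(p+1)=i$.

For a change at $p$, compute $i=\mathrm{pred}(p)$ and $j=\mathrm{succ}(p)$. An insertion erases $(i,j)$ and stores $(i,p)$ and $(p,j)$. A deletion does the reverse. Changes that would not alter $K$ are ignored; note that $p\in K$ exactly if $\mathrm{succ}(p-1)=p$. ∎

## 5 Regular Languages

We treat arbitrary regular languages first and star-free languages second. The two proofs are independent.

### 5.1 Sublinear work for regular languages

**Theorem 5.1.** *For every regular language $L$ and every $\epsilon>0$, RangeMember$(L)$ has a DynFO-program with work $O(n^\epsilon)$ per change and per query.*

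By Section 2, this follows from the next proposition.

**Proposition 5.2.** *For every set $A$ of maps on a finite set and every $\epsilon>0$, RangeEval$(A)$ has a DynFO-program with work $O(n^\epsilon)$ per operation.*

*Proof.* Encode the elements of $\langle A\rangle$ with $s\ge1$ bits, and fix the constant $b=2^{\lceil 4s/\epsilon\rceil}$. Take the $b$-ary tree of height $h=\lceil\log_b n\rceil$ whose leaves carry $w_0,\dots,w_{n-1}$, padded with $1$. For each node $x$ the program stores the product $\mathrm{val}(x)$ of the leaves below $x$. Initially all these values are $1$.

Both operations ask for values of a labelling $f$ that satisfies

$$f(x)=f(x_1)\cdots f(x_b)\qquad\text{for every node $x$ with children $x_1,\dots,x_b$.}\tag{1}$$

- For $\mathrm{set}_a(p)$, put $\ell=r=p$ and let $f$ be the new labelling $\mathrm{val}$. Then $f(p)=a$, and $f(x)$ is the old $\mathrm{val}(x)$ if $x$ is off the path from $p$ to the root. We have to compute $f$ on this path and store it.
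- For $\mathrm{range}(\ell,r)$ with $\ell\le r$, let $f(x)$ be the product of those leaves below $x$ that lie in $[\ell,r]$. Then $f(\ell)=\mathrm{val}(\ell)$ and $f(r)=\mathrm{val}(r)$. If $x$ is off the paths from $\ell$ and $r$ to the root, its leaf interval lies inside $[\ell,r]$ or is disjoint from it, so $f(x)$ is $\mathrm{val}(x)$ or $1$, respectively. We have to return $f(\mathrm{root})$.

In both cases $f$ is known, with work $O(1)$, at the leaves $\ell$ and $r$ and at every node off their two paths. We find the remaining values by trying all possibilities.

A *guess* is a number with $2(h+1)s$ bits, read as one entry from $\langle A\rangle$ for each node of each of the two paths. It is *consistent* if its leaf entries are the known values and all its other entries satisfy (1). In this test, a child on a path contributes its entry (the first one, if it is on both paths), and any other child contributes its known value.

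The true values form a consistent guess. By induction on the height, every entry of a consistent guess is the true value. Hence **getUnique** finds $f$ on both paths. There are

$$2^{2(h+1)s}\le 2^{4s}\,n^{2s/\log_2 b}=O(n^{\epsilon/2})$$

guesses. Each is tested by $2(h+1)$ parallel checks of constant size, so the work is $O(n^{\epsilon/2}\log n)\subseteq O(n^\epsilon)$. ∎

The hierarchy in [10] even answers queries with constant work. That is more than the theorem asserts, and our program does not achieve it.

### 5.2 Logarithmic work for star-free languages

**Theorem 5.3.** *For every star-free language $L$, RangeMember$(L)$ has a DynFO-program with work $O(\log n)$ per change and per query.*

Call a set $A$ of maps *aperiodic* if each $f\in\langle A\rangle$ satisfies $f^{k+1}=f^k$ for some $k$. All we need about star-free languages is the easy direction of Schützenberger's theorem [12]. We recall its standard proof.

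**Lemma 5.4.** *The letter maps of the minimal automaton of a star-free language $L$ form an aperiodic set.*

*Proof.* By minimality, it suffices to find $k$ such that $xy^kz\in L\Leftrightarrow xy^{k+1}z\in L$ for all words $x,y,z$. Any larger $k$ then works too. For the basic languages take $k=2$. Complement keeps $k$, and union takes the larger value.

For a concatenation of languages with values $k_1,k_2$, take $k=k_1+k_2+1$. A factorisation into two words splits at most one copy of $y$. For $xy^kz$, the left word thus contains at least $k_1$ whole copies or the right word at least $k_2$, and a copy can be added there. For $xy^{k+1}z$, the left word contains more than $k_1$ or the right word more than $k_2$, and a copy can be removed there. ∎

By Section 2, it remains to prove the following.

**Proposition 5.5.** *For every aperiodic set $A$ of maps on a finite set $Q$, RangeEval$(A)$ has a DynFO-program with work $O(\log n)$ per operation.*

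*Proof.* We use induction on $(|Q|,|A|)$, ordered lexicographically. If $A\subseteq\{1\}$, every answer is $1$. Otherwise choose $c\in A$ with $c\ne1$. It is not a permutation, since $c^{k+1}=c^k$ would then give $c=1$. So its image $P$ is a proper subset of $Q$.

For $f\in\langle A\rangle$, the map $fc$ sends $P$ into $P$. Let $B$ be the set of the restrictions $(fc)|_P$. Every element of $\langle B\rangle$ is a restriction of an element of $\langle A\rangle$, so $B$ is aperiodic. The induction hypothesis therefore applies to $B$, which acts on fewer states, and to $A\setminus\{c\}$, which has fewer letters.

The program maintains three supplementary instances:

- the set $K=\{j\mid w_j=c\}$, by Lemma 4.1;
- the sequence $u$ obtained from $w$ by replacing each $c$ with $1$, as an instance of RangeEval$(A\setminus\{c\})$;
- a sequence $v$, as an instance of RangeEval$(B)$, where $v_j=w[\mathrm{pred}(j)+1,j]\big|_P$ for $j\in K$, and $v_j=1$ otherwise.

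Thus $v_j$ records the effect of the block that ends with the $c$ at position $j$. The initial states of the three instances are correct, as $w$ initially consists of identities. Algorithm 1 gives both operations.

**Algorithm 1.** The program for RangeEval$(A)$.

```
on query range(ℓ, r):
    i ← K.succ(ℓ−1);   j ← K.pred(r+1)
    if i > r  then return u[ℓ, r]
              else return u[ℓ, i−1] · c · v[i+1, j] · u[j+1, r]

on change set_a(p):
    i ← K.pred(p);     j ← K.succ(p)
    x ← u[i+1, p−1];   y ← u[p+1, j−1]
    if a = c  then K.ins(p);  u_p ← 1;  v_p ← (xc)|P;  v_j ← (yc)|P
              else K.del(p);  u_p ← a;  v_p ← 1;       v_j ← (xayc)|P
```

Bracket expressions are range queries to $u$ and $v$, and assignments to their entries are change operations. Empty ranges yield $1$ without a call. The assignment to $v_j$ is skipped if $j=n$.

Consider a query with $\ell\le r$. If $i>r$, the range contains no $c$, so $w$ and $u$ agree on it. Otherwise $i$ and $j$ are the first and the last position of $c$ in the range, and $w$ and $u$ agree on $[\ell,i-1]$ and on $[j+1,r]$. The map $u[\ell,i-1]\,c$ sends every state into $P$. The positions $i+1,\dots,j$ split into complete blocks, each of which acts on $P$ as the entry of $v$ at its end. All other entries of $v$ are $1$. Hence $w[i+1,j]$ acts on $P$ as $v[i+1,j]$, and the answer is correct.

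Consider a change at $p$. No position strictly between $i$ and $j$ carries $c$, except possibly $p$. So $x=w[i+1,p-1]$ and $y=w[p+1,j-1]$, and only the entries $v_p$ and $v_j$ can change. If $a=c$, the blocks ending at $p$ and $j$ now have products $xc$ and $yc$. If $a\ne c$, no block ends at $p$, and the block ending at $j$ has product $xayc$. These are the values written.

Each operation makes a constant number of calls, each with work $O(\log n)$. The depth of the induction depends only on $Q$ and $A$, so the total work is $O(\log n)$. ∎

## 6 Conclusion

Both work bounds of [10] for regular languages have elementary proofs. The $O(n^\epsilon)$ bound needs one tree of constant degree and one exhaustive search. The $O(\log n)$ bound needs only the observation that a non-identity letter of an aperiodic automaton has a smaller image than the state set.

Algorithm 1 uses parallelism only inside NextInK. With van Emde Boas trees [4] in place of Lemma 4.1, it therefore also reproves the sequential $O(\log\log n)$ bound of [5]. We have not tried to optimise the dependence on the automaton, and it would be interesting to know how small it can be made.

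## References

1. A. Amarilli, L. Jachiet, C. Paperman. Dynamic membership for regular languages. ICALP 2021. arXiv:2102.07728.
2. C. Barloy, F. Tschirbs, N. Vortmeier, T. Zeume. Algebraic characterizations of classes of regular languages in DynFO. STACS 2026. arXiv:2601.18429.
3. H. Edelsbrunner. A new approach to rectangle intersections, Part I. *Int. J. Comput. Math.* 13, 1983.
4. P. van Emde Boas. Preserving order in a forest in less than logarithmic time and linear space. *Inf. Process. Lett.* 6(3), 1977.
5. G. S. Frandsen, P. B. Miltersen, S. Skyum. Dynamic word problems. *J. ACM* 44(2), 1997.
6. W. Gelade, M. Marquardt, T. Schwentick. The dynamic complexity of formal languages. *ACM Trans. Comput. Log.* 13(3), 2012.
7. N. Immerman. *Descriptive Complexity.* Springer, 1999.
8. M. Kufleitner. Star-free languages and local divisors. DCFS 2014. arXiv:1408.2842.
9. S. Patnaik, N. Immerman. Dyn-FO: A parallel, dynamic complexity class. *J. Comput. Syst. Sci.* 55(2), 1997.
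10. J. Schmidt, T. Schwentick, T. Tantau, N. Vortmeier, T. Zeume. Work-sensitive dynamic complexity of formal languages. FoSSaCS 2021. arXiv:2101.08735.
11. J. Schmidt, T. Schwentick, J. Todtenhoefer. On the work of dynamic constant-time parallel algorithms for regular tree languages and context-free languages. MFCS 2023. arXiv:2307.10131.
12. M.-P. Schützenberger. On finite monoids having only trivial subgroups. *Inf. Control* 8(2), 1965.
13. F. Tschirbs, N. Vortmeier, T. Zeume. Dynamic complexity of regular languages: Big changes, small work. CSL 2023.
14. T. Wilke. Classifying discrete temporal properties. STACS 1999.
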